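\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}

\title[Wild Galois groups in quasipolynomial time]{Computing wild Galois groups over global function fields in quasipolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a polynomial of degree $n$ over a global field of characteristic $p$, we compute its Galois group $G$ in time $\exp(O(\log^3 n))$ times a polynomial in the input length and the prime-to-$p$ part of $\#G$. In particular, Galois groups of Artin--Schreier towers can be found in quasipolynomial time. The main step is to construct, for every $p$-subgroup of $S_n$, generators of its field of invariants in characteristic $p$ that have arithmetic circuits of quasipolynomial size.
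\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a power $q$ of $p$. By a \emph{function field} we mean a finite separable extension $K$ of $\F_q(t)$, specified by the minimal polynomial of a primitive element. Polynomials are always given by their full lists of coefficients.

Let $f\in K[X]$ be monic and separable of degree $n\geq 2$, with splitting field $L$ and Galois group $G$. To \emph{compute $G$} is to label the roots of $f$ and output permutations that generate $G$. Write $\ell$ for the length of the input $(K,f)$, write $O_p(G)$ for the largest normal $p$-subgroup of $G$, and set
$$
m=\lceil \log_p n\rceil .
$$

The complexity of computing Galois groups is one of the three main problems in Lenstra's survey \cite{lenstra-survey}, which also raises the analogue for function fields. Landau \cite{landau} builds the splitting field, in time polynomial in $\ell$ and $\#G$. Over number fields, Landau--Miller \cite{landau-miller} and Arvind--Kurur \cite{arvind-kurur} decide solvability and nilpotence in polynomial time, but they do not find the group or its order. Practical algorithms follow Stauduhar \cite{stauduhar} and descend through subgroups by evaluating relative invariants; see Fieker--Kl\"uners \cite{fieker-klueners}, Sutherland \cite{sutherland} for function fields, and Doris \cite{doris} for $p$-adic fields. Cheap invariants are known for many pairs of groups \cite{fieker-klueners, elsenhans}, but the general construction is an orbit sum, which can have exponentially many terms. As far as we know, all earlier worst-case bounds over function fields are exponential in $n$, even when $G$ is a $p$-group. In this paper, we reduce the cost of the whole $p$-part of $G$ to quasipolynomial.

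\subsection{Outline and key results}

In Section~\ref{sec-abelian}, we show how to pass to the quotient by an action of $\F_p^r$ at a cost that is polynomial in $r$, although the group has $p^r$ elements. In Section~\ref{sec-p-group}, we apply this once for each of the $m$ layers of a permutation $p$-group, and obtain:

\begin{theorem}\label{thm-invariants}
Let $H\leq S_n$ be a $p$-group, and let $k$ be a field of characteristic $p$ with more than $n$ elements. Then $k(x_1,\ldots,x_n)^H$ is generated over $k$ by at most $2n$ rational functions of degree $n^{O(m)}$, which are computed by an arithmetic circuit of size $n^{O(m^2)}$. Given generators of $H$, this circuit can be constructed in $n^{O(m^2)}$ steps, counting an operation in $k$ as one step.
\end{theorem}

For any group $H'$ with $H<H'\leq S_n$, some generator is not fixed by $H'$. The theorem therefore supplies a relative invariant of quasipolynomial cost whenever $H$ is maximal in $H'$. In Section~\ref{sec-galois}, we use the same construction to prove our main result:

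\begin{theorem}\label{thm-galois}
Let $\mu=[G:O_p(G)]$. Given an oracle for factoring polynomials over finite fields, one can compute $G$ deterministically in time
$$
n^{O(m^2)}\cdot(\mu\ell)^{O(1)}.
$$
The value of $\mu$ need not be known in advance.
\end{theorem}

By Berlekamp's algorithms, the oracle can be removed either deterministically, at the price of a factor $p^{O(1)}$, or by a Las Vegas algorithm with the same bound on the expected time. All implied constants in this paper are absolute.

\subsection{Application: Artin--Schreier towers and generic polynomials}

We state three consequences, whose proofs are given in the later sections. An \emph{Artin--Schreier tower} is a tower of cyclic extensions of degree $p$. If it has degree $n$, its normal closure can have degree as large as $p^{(n-1)/(p-1)}$.

\begin{corollary}\label{cor-towers}
Suppose that each irreducible factor of $f$ defines an Artin--Schreier tower over $K$, or equivalently that $G$ is a $p$-group. Then $G$ and $[L:K]$ can be computed deterministically, with no oracle, in time $\exp(O(\log^3 n))\cdot(p\ell)^{O(1)}$.
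\end{corollary}

For arbitrary $f$, the order of the group in Landau's bound can be replaced by its prime-to-$p$ part.

\begin{corollary}\label{cor-prime-to-p}
Let $\mu'$ be the largest divisor of $\#G$ that is coprime to $p$. Then a Las Vegas algorithm computes $G$ in expected time $\exp(O(\log^3 n))\cdot(\mu'\ell)^{O(1)}$.
\end{corollary}

Kuniyoshi \cite{kuniyoshi} and Gasch\"utz \cite{gaschuetz} solved Noether's problem for $p$-groups in characteristic $p$, and these groups are known to have generic polynomials \cite{jly}. We bound the size of such a polynomial.

\begin{corollary}\label{cor-generic}
Let $H$ and $k$ be as in Theorem~\ref{thm-invariants}. There is a polynomial in $k[T_1,\ldots,T_M][X]$, with $M\leq 2n$ and of degree $n$ in $X$, that has a circuit of size $n^{O(m^2)}$ and is generic for $H$. That is, its Galois group over $k(T_1,\ldots,T_M)$ is $H$, and every Galois extension with group $H$ of an infinite field containing $k$ is the splitting field of a separable specialisation.
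\end{corollary}

\subsection{Scope of the results}

We do not reach polynomial time, except when $\log_p n$ is bounded and $\mu$ is polynomially bounded. The method gives nothing over number fields, and no improvement when $p\nmid\#G$, so the general problem in \cite{lenstra-survey} remains open. The results are unconditional. Only Corollary~\ref{cor-prime-to-p} depends on the classification of finite simple groups. The algorithms have not been implemented.

\subsection{Index of notation}

\begin{enumerate}
\item $\wp$: The map $y\mapsto y^p-y$, applied coordinatewise to tuples.
\item $k$: A field of characteristic $p$ with more than $n$ elements.
\item $\Omega$: The set $\{1,\ldots,n\}$. A permutation $g$ acts on $\A^n$ by $(g\cdot x)_i=x_{g^{-1}i}$.
\item A \emph{circuit} is a straight-line program using ring operations and constants from $k$, and its \emph{size} is its number of operations. Divisions occur only in formula \eqref{eq-y-of-x}.
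\item $\X,\omega_\nu,D$: A weighted space, its weights, and a bound for them (Definition~\ref{def-strict}).
\item $W,Y_i,Y$: The group and the affine spaces attached to a $p$-tree (Section~\ref{subsec-trees}).
\item $N,E$: The group $O_p(G)$ and its fixed field, so that $[E:K]=\mu$.
\end{enumerate}
We use the standard polynomial-time algorithms for permutation groups (orders, kernels, normal closures and homomorphisms) without comment; see \cite{seress}.

\section{The case of an elementary abelian group}\label{sec-abelian}

\subsection{Sketch of our approach}

The actions that arise in our induction are not linear, but they are triangular. Nonlinear triangular actions of $p$-groups were studied by Fleischmann--Woodcock \cite{fleischmann-woodcock}. We need a version that keeps track of degrees.

\begin{definition}\label{def-strict}
A \emph{weighted space} is an affine space $\X=\A^M$ whose coordinates $v_1,\ldots,v_M$ have integer weights $1\leq\omega_1\leq\cdots\leq\omega_M\leq D$. For a commutative $k$-algebra $R$, a \emph{strict map over $R$} is a polynomial map $T$ of the form
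$$
T(v)_\nu=v_\nu+P_\nu(v),
$$
where $P_\nu\in R[v]$ has weighted degree less than $\omega_\nu$. If $R=k[y_1,\ldots,y_r]$, then $T$ has \emph{slope at most $\kappa$} if, for all $\nu$ and $d$, the coefficient in $P_\nu$ of each monomial of weight $d$ has degree at most $\kappa(\omega_\nu-d)$ in $y$.
\end{definition}

The polynomial $P_\nu$ involves only $v_1,\ldots,v_{\nu-1}$, so $T$ is inverted by the recursion
\begin{equation}\label{eq-inverse}
T^{-1}(v)_\nu=v_\nu-P_\nu(T^{-1}(v)).
\end{equation}
It follows that the strict maps form a group. The slope condition says that $T$ does not raise weighted degrees when each $y_j$ has weight $1/\kappa$, so it defines a subgroup.

For the rest of the section, let $C=\F_p^r$, with $1\leq r\leq n$, act on $\X$ by strict maps over $k$. Suppose that the standard generators $h_1,\ldots,h_r$ of $C$ are given by circuits of size at most $\sigma$. Our aim is the following result.

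\begin{theorem}\label{thm-descent}
There is a strict map $S(y)$ over $k[y_1,\ldots,y_r]$, of slope at most $p^2r(r+1)$, such that
$$
S(y+c)=c\circ S(y)\quad\text{for all $c\in C$}.
$$
The maps $(y,u)\mapsto S(y)^{\pm1}(u)$ have circuits of size $\sigma\cdot(prMD)^{O(1)}$, which can be constructed in that many steps.
\end{theorem}

Averaging over $C$ gives such a map with about $p^r\sigma$ operations. To avoid this, we move $y$ along a $C$-cover of the projective line with $r$ branch points, arranged so that only $h_j$ acts near the $j$th of them. There it suffices to average over $\langle h_j\rangle$. We then glue the $r$ local averages by partial fractions. The gluing is a triangular form of the factorisation step in Harbater's patching method \cite{harbater}. The full average appears in the proof, but it is never computed.

\subsection{Averaging and gluing}

Let $\theta(y)=1-y^{p-1}$. We have $\sum_{c\in\F_p}\theta(y+c)=1$, and $\theta$ vanishes on $\F_p^\times$. Define
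$$
\Theta(y)(v)=\sum_{c\in C}\Big(\prod_{j=1}^r\theta(y_j+c_j)\Big)\,c(v),
\qquad
\Theta_j(y_j)(v)=\sum_{c\in\F_p}\theta(y_j+c)\,h_j^c(v),
$$
where the sums are taken coordinatewise.

\begin{lemma}\label{lem-average}
The maps $\Theta$ and $\Theta_j$ are strict of slope at most $pr$, and the following hold:
\begin{enumerate}
\item $\Theta(0)$ is the identity, and $\Theta(y+c)=\Theta(y)\circ c^{-1}$ for all $c\in C$.
\item For each $j$, there is a strict map $\Psi_j$ of slope at most $pr$ such that
$$
\Theta_j(y_j)\circ\Theta(y)^{-1}=\Psi_j(y_1,\ldots,y_{j-1},\wp(y_j),y_{j+1},\ldots,y_r).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Each map is a combination of strict maps over $k$, with coefficients that sum to $1$ and have degree at most $(p-1)r$. This proves the first sentence. Statement (1) follows by evaluating at $0$ and by reindexing the sum. In the same way, $\Theta_j(y_j+1)=\Theta_j(y_j)\circ h_j^{-1}$. The composite in (2) is therefore unchanged by $y_j\mapsto y_j+1$, so its coefficients are polynomials in $\wp(y_j)$ and the other $y_i$. Rewriting them in these variables does not increase their degrees.
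\end{proof}

Fix distinct elements $b_0,\ldots,b_r\in k$. Let $\xi$ be an indeterminate, let $z_j=\xi-b_j$, and for a $k$-algebra $R$ let
$$
\co_R=R\otimes_k k[z_1^{-1},\ldots,z_r^{-1}].
$$
An element of $\co_R$ has values in $R$ at $b_0$ and at $\infty$, and it has an expansion in $R((z_j))$ for each $1\leq j\leq r$. For $Q\in R((z_j))$, write $Q^-\in z_j^{-1}R[z_j^{-1}]\subseteq\co_R$ for its principal part.

\begin{lemma}\label{lem-glue}
Let $u\in R^M$, and for $1\leq j\leq r$ let $T_j$ be a strict map over $R((z_j))$. There is a unique $v\in\co_R^M$ such that
$$
v(b_0)=u\quad\text{and}\quad T_j(v)\in R[[z_j]]^M\text{ for all $j$}.
$$
Writing $T_j(v)_\nu=v_\nu+P_{j,\nu}(v)$, it is given by the recursion
\begin{equation}\label{eq-recursion}
Q_{j,\nu}=P_{j,\nu}(v_1,\ldots,v_{\nu-1}),\qquad
v_\nu=u_\nu-\sum_{j=1}^r\big(Q_{j,\nu}^- -Q_{j,\nu}^-(b_0)\big).
\end{equation}
\end{lemma}

\begin{proof}
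Once $v_1,\ldots,v_{\nu-1}$ are known, the conditions prescribe the principal parts of $v_\nu$ and its value at $b_0$. By partial fractions, exactly one element of $\co_R$ has these data.
\end{proof}

\subsection{A polynomial solution}

For $1\leq j\leq r$, let
$$
w_j=z_j^{-r}\prod_{\substack{0\leq i\leq r\\ i\neq j}}z_i .
$$
This function has a pole of order $r$ at $b_j$, vanishes at every other $b_i$, and has value $1$ at $\infty$. For indeterminates $a_1,\ldots,a_r$, consider the series
\begin{equation}\label{eq-eta}
\eta_i=-\sum_{e\geq0}(a_iw_i)^{p^e},\qquad\text{so that}\qquad\wp(\eta_i)=a_iw_i .
\end{equation}
For $j\neq i$, the series converges in $z_jk[a][[z_j]]$, because $w_i(b_j)=0$.

Let $R_0=k[a_1,\ldots,a_r,u_1,\ldots,u_M]$. Apply Lemma~\ref{lem-glue} over $R_0$ to the maps
$$
\widehat T_j=\Psi_j(\eta_1,\ldots,\eta_{j-1},a_jw_j,\eta_{j+1},\ldots,\eta_r).
$$
Call the solution $\hat v\in\co_{R_0}^M$, and define $\Xi(a)(u)=\hat v(\infty)\in R_0^M$.

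\begin{lemma}\label{lem-Xi}
The map $\Xi(a)$ is strict over $k[a]$, of slope at most $pr(r+1)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be either $0$ or $1/(pr(r+1))$. Grade $R_0$ by giving $u_\nu$ weight $\omega_\nu$ and each $a_i$ weight $\alpha$. For a Laurent series over $R_0$, set
$$
\Big\|\sum_e c_ez_j^e\Big\|=\sup_e\,(\deg c_e-\alpha e).
$$
Then $\|QQ'\|\leq\|Q\|+\|Q'\|$ and $\|Q+Q'\|\leq\max\{\|Q\|,\|Q'\|\}$. At $b_j$ we have
$$
\|\eta_i\|\leq0\quad(i\neq j),\qquad \|a_jw_j\|\leq\alpha(r+1).
$$

We show by induction on $\nu$ that $\|\hat v_\nu\|\leq\omega_\nu$ at each of $b_1,\ldots,b_r$. Since $\Psi_j$ has slope at most $pr$, a monomial of weight $d<\omega_\nu$ contributes to $Q_{j,\nu}$ a series of norm at most
$$
d+pr(\omega_\nu-d)\cdot\alpha(r+1).
$$
Thus $\|Q_{j,\nu}\|\leq\beta$, where $\beta=\omega_\nu-1$ if $\alpha=0$ and $\beta=\omega_\nu$ otherwise. In particular, every coefficient of $Q_{j,\nu}^-$ has degree at most $\beta$. By \eqref{eq-recursion}, the expansion of $\hat v_\nu-u_\nu$ at $b_j$ is $-Q_{j,\nu}^-$ plus a power series whose coefficients have degree at most $\beta$. Its norm is therefore at most $\beta$, which completes the induction.

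It also follows that $\hat v_\nu(\infty)-u_\nu=\sum_jQ_{j,\nu}^-(b_0)$ has degree at most $\beta$. The first value of $\alpha$ gives strictness, and the second gives the slope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-descent}]
Define
$$
S(y)=\Theta(y)^{-1}\circ\Xi(\wp(y)).
$$
By Lemmas~\ref{lem-average} and \ref{lem-Xi}, this map is strict, has slope at most $p^2r(r+1)$, and satisfies $S(y+c)=c\circ S(y)$. Its degree in $y$ is at most $e:=p^2r(r+1)D$. We compute it in truncated power series, a device due to Strassen \cite{strassen}.

Let $R=k[y,u][\tau]/(\tau^{e+1})$, and map $R_0$ to $R$ by $a_j\mapsto\wp(\tau y_j)$. These elements are nilpotent, so \eqref{eq-eta} becomes a finite sum and defines $\eta_j\in\co_R$. We have $\eta_j(b_0)=0$, and the sum telescopes at $\infty$ to give $\eta_j(\infty)=\tau y_j$. Put
$$
v=\Theta(\eta)^{-1}(\hat v)\in\co_R^M .
$$
Then
$$
v(b_0)=u,\qquad
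\Theta_j(\eta_j)(v)=\widehat T_j(\hat v)\in R[[z_j]]^M,\qquad
v(\infty)=S(\tau y)(u).
$$
By the first two properties, $v$ is the unique solution in Lemma~\ref{lem-glue} for the maps $T_j=\Theta_j(\eta_j)$. So $v$ can be found from \eqref{eq-recursion} without evaluating $\Theta$. By the third property, $S(y)(u)$ is the sum of the coefficients of $1,\tau,\ldots,\tau^e$ in $v(\infty)$.

It remains to bound the cost. Consider the subring of $R((z_j))$ consisting of the series
$$
\sum_{i=0}^e\tau^iz_j^{-ri}c_i,\qquad c_i\in k[y,u][[z_j]].
$$
It contains $\eta_j$ and $R[[z_j]]$, and it is closed under taking principal parts. By induction, it contains each $Q_{j,\nu}$ and the expansion of each $v_\nu$. The series with every $c_i$ divisible by $z_j^{re}$ form an ideal of this subring and have no principal part, so we may work modulo them. An element is then described by $re(e+1)$ coefficients in $k[y,u]$. Ring operations, principal parts, and expansions of partial fractions each cost $(re)^{O(1)}$ operations on these coefficients.

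For each of the $rM$ pairs $(j,\nu)$, we obtain $Q_{j,\nu}$ by evaluating $\Theta_j(\eta_j)$ at $(v_1,\ldots,v_{\nu-1},0,\ldots,0)$. This uses the circuit for $h_j$ fewer than $p$ times. The stated bound for $S$ follows. Finally, \eqref{eq-inverse} computes $S^{-1}$ from $M$ evaluations of $S$.
\end{proof}

\section{The case of a $p$-group}\label{sec-p-group}

In this section we assume that $p\leq n$, since otherwise $S_n$ has no nontrivial $p$-subgroup.

\subsection{Trees of blocks}\label{subsec-trees}

\begin{definition}
A \emph{$p$-tree} is a sequence $\Omega_0,\ldots,\Omega_m$ of successively finer partitions of $\Omega$, ending with the partition into singletons, with the following structure. Each block of $\Omega_{i-1}$ that is not a singleton is the union of $p$ blocks of $\Omega_i$ of equal size, called its \emph{children}. These children are equipped with a simply transitive action $B\mapsto B+c$ of $\F_p$.
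\end{definition}

Write $W$ for the group of permutations that fix each block of $\Omega_0$ and preserve the partitions and the $\F_p$-actions. It is a product of iterated wreath products of cyclic groups of order $p$. Hence it is a $p$-group of order less than $p^n$, with explicit generators.

\begin{lemma}\label{lem-tree}
Let $H\leq S_n$, and suppose that the size of every $H$-orbit on $\Omega^2$ is a power of $p$. Then $H\leq W$ for some $p$-tree, and in particular $H$ is a $p$-group. The tree can be computed in polynomial time from the orbits of $H$ on $\Omega^2$.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be the partition into $H$-orbits. We treat these separately, so assume that $H$ is transitive on more than one point. Let $B$ be minimal among the blocks of imprimitivity with more than one element, allowing the whole set. The stabiliser of $B$ acts primitively on $B$, and its orbits on $B^2$ have sizes dividing those of the corresponding $H$-orbits. So $\#B$ and all the subdegrees are powers of $p$. The subdegrees sum to $\#B$ and one of them is $1$, so at least two of them are $1$. A primitive group in which a point stabiliser fixes a second point is cyclic of prime order.

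Thus $\#B=p$. The $H$-orbit of a pair of distinct points of $B$ is the graph of a permutation that commutes with $H$ and is a $p$-cycle on each translate of $B$. This defines the $\F_p$-actions. The action of $H$ on the translates of $B$ inherits the hypothesis, so we may repeat the argument, at most $m$ times.

For the algorithm, recall that the smallest block containing two given points is their connected component in the graph formed by the orbit of that pair.
\end{proof}

Fix a $p$-tree. For $1\leq i\leq m$, consider the functions $y$ on the children of the blocks of $\Omega_{i-1}$ that satisfy
$$
y(B+c)=y(B)+c\quad\text{for all $c\in\F_p$}.
$$
They form an affine space $Y_i$ over $\F_p$, on which $W$ acts by affine maps. An element that is trivial on $\Omega_{i-1}$ acts on $Y_i$ by a translation, and this translation is zero if and only if the element is trivial on $\Omega_i$. Set $Y=Y_1\times\cdots\times Y_m$, so that $\dim Y\leq n$.

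For $x\in\A^n$, write $x_B=\sum_{i\in B}x_i$. The formula
\begin{equation}\label{eq-y-of-x}
\mathbf y(x)(B)=-\frac{\sum_{c\in\F_p}c\,x_{B+c}}{\sum_{c\in\F_p}x_{B+c}}
\end{equation}
defines a $W$-equivariant rational map $\mathbf y:\A^n\dashrightarrow Y$. It is regular wherever all the $x_B$ are nonzero.

\subsection{Constructing the quotient}

Call a polynomial self-map of an affine space a \emph{stage of rank $r$} if it is a polynomial automorphism followed by an application of $\wp$ to $r$ of the coordinates.

\begin{lemma}\label{lem-quotient}
Let $H\leq W$ act on an affine space $V$ of dimension at most $n$, by given affine maps over $\F_p$. Let $M=\dim Y+\dim V$. In $n^{O(m^2)}$ steps, one can construct a map $\pi:Y\times V\to\A^M$ over $k$ with the following properties:
\begin{enumerate}
\item The components of $\pi$ have degree $n^{O(m)}$ and generate the ring $k[Y\times V]^H$.
\item The map $\pi$ is a composite of $m$ stages, whose ranks sum to $\log_p\#H$. The automorphisms in these stages, and their inverses, have circuits of size $n^{O(m^2)}$.
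\item If $V=\A^1$, with coordinate $v$, then one component of $\pi$ has the form $v-F$, where $F\in k[Y]$.
\item If $\Phi\in k[V]^H$ has degree and circuit size $n^{O(1)}$, then $\Phi=\overline\Phi\circ\pi$ for a polynomial $\overline\Phi$ of circuit size $n^{O(m^2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_i$ be the kernel of the action of $H$ on $\Omega_i$, so that $H_0=H$ and $H_m=1$. For $i=m,\ldots,0$, we construct a weighted space $\X_i$, an action of $H$ on it by strict maps, and an $H$-equivariant identification
$$
k[\X_i]=k[Y_{i+1}\times\cdots\times Y_m\times V]^{H_i}.
$$
A $p$-group acts unipotently in characteristic $p$. We may therefore take $\X_m=V$, with triangular affine coordinates of weights $1,2,\ldots,\dim V$.

\emph{The inductive step.} Suppose that $\X_i$ is given, with coordinates $v_\nu$ of weights $\omega_\nu$. The group $C=H_{i-1}/H_i$ acts on $\X_i$, and it embeds as an $H$-stable group of translations of $Y_i$. Choose a complete $H$-stable flag through $C$ in the space of translations. This gives triangular affine coordinates $(y',y)$ on $Y_i$ and an identification $C=\F_p^r$, such that $c\in C$ acts by $(y',y)\mapsto(y',y+c)$. Give these coordinates the weights $1,2,\ldots,\dim Y_i$, in that order. Give $v_\nu$ the new weight $\Lambda\omega_\nu$, where
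$$
\Lambda=p^2n^2(n+1)+1 .
$$
Then $H$ acts on $Y_i\times\X_i$ by strict maps.

Let $S$ be given by Theorem~\ref{thm-descent}, or let $S$ be the identity if $r=0$. Consider the automorphism
$$
(y',y,v)\mapsto(y',y,u),\qquad u=S(y)^{-1}(v).
$$
By the slope bound, a term of $u_\nu-v_\nu$ whose monomial in $v$ had weight $d<\omega_\nu$ now has weight at most
$$
\Lambda d+n\cdot p^2r(r+1)(\omega_\nu-d)<\Lambda\omega_\nu .
$$
So the automorphism is strict, and $H$ also acts by strict maps in the coordinates $(y',y,u)$.

In these coordinates, $C$ translates $y$ and fixes $y'$ and $u$. Its ring of invariants is therefore $k[y',a,u]$, where $a=\wp(y)$. Let $\X_{i-1}$ be the space with coordinates $(y',a,u)$, where $a_j$ has $p$ times the weight of $y_j$. Since $C$ is normal in $H/H_i$, the group $H$ acts on $\X_{i-1}$. The leading form of $a_j$ is $y_j^p$, so a $C$-invariant polynomial has the same weighted degree in $(y',a,u)$ as in $(y',y,u)$. Moreover, for $g\in H$ we have
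$$
a_j\circ g-a_j=\wp(y_j\circ g-y_j),
$$
which has smaller weight than $a_j$. Hence $H$ acts on $\X_{i-1}$ by strict maps.

Let $\pi$ be the resulting map to $\X_0$. The largest weight is multiplied by at most $\Lambda$ at each step, so all weights are at most $D=n\Lambda^m=n^{O(m)}$. By induction, a coordinate of weight $\omega$ has ordinary degree at most $\omega$ on $Y\times V$. This proves (1) and the first sentence of (2). If $V=\A^1$, then at every step the coordinate coming from $v$ has larger weight than all the others. By strictness, it does not occur in the others and is changed only by adding a polynomial in them. This proves (3).

\emph{The circuits.} Let $\Phi$ be a $C$-invariant polynomial on $Y_i\times\X_i$, of weighted degree at most $e$, and let $\overline\Phi$ be the polynomial that it induces on $\X_{i-1}$. Then $\overline\Phi$ has degree at most $e$ in $a$, and
\begin{equation}\label{eq-push}
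\overline\Phi(y',\tau a,u)\equiv\Phi(y',y,S(y)(u))\pmod{\tau^{e+1}},
\quad\text{where}\quad y_j=-\sum_{l\geq0}(\tau a_j)^{p^l}.
\end{equation}
Summing the coefficients of the powers of $\tau$ gives a circuit for $\overline\Phi$. Its size is at most $(ne)^{O(1)}$ times the combined size of the circuits for $\Phi$ and $S$.

Let $\sigma_i$ bound the number of steps needed to construct a circuit for the action on $\X_i$ of any given $g\in H$. Then $\sigma_m=n^{O(1)}$. By Theorem~\ref{thm-descent}, we can construct $S^{\pm1}$ in $(nD)^{O(1)}\sigma_i$ steps. To find the action of $g$ on $\X_{i-1}$, apply \eqref{eq-push} to the components of the composite
$$
Y_i\times\X_i\xrightarrow{\ g\ }Y_i\times\X_i\longrightarrow\X_{i-1},
$$
which are $C$-invariant and have weighted degree at most $D$. We obtain $\sigma_{i-1}\leq(nD)^{O(1)}\sigma_i$. Hence every $\sigma_i$ is $n^{O(m^2)}$, which completes the proof of (2). Statement (4) follows from $m$ applications of \eqref{eq-push}, each with $e=n^{O(m)}$.
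\end{proof}

\begin{corollary}\label{cor-character}
Given $H\leq W$ and $\chi\in\Hom(H,\F_p)$, one can construct in $n^{O(m^2)}$ steps a circuit for a polynomial $F_\chi\in k[Y]$, of degree $n^{O(m)}$, such that
$$
F_\chi(g\cdot y)=F_\chi(y)+\chi(g)\quad\text{for all $g\in H$}.
$$
\end{corollary}

\begin{proof}
Let $g$ act on $V=\A^1$ by $v\mapsto v+\chi(g)$. By Lemma~\ref{lem-quotient}(3), there is an invariant $v-F$, and we take $F_\chi=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-invariants}]
Choose a $p$-tree by Lemma~\ref{lem-tree}, and apply Lemma~\ref{lem-quotient} to the permutation action on $V=\A^n$. The components of $\pi(\mathbf y(x),x)$ lie in $k(x)^H$, and they satisfy the stated bounds. Let $J$ be the field that they generate over $k$. Undoing a stage of rank $r$ amounts to adjoining roots of $r$ polynomials of degree $p$. Undoing all the stages recovers $x$, so $[k(x):J]\leq\#H$ by Lemma~\ref{lem-quotient}(2). It follows that $J=k(x)^H$.
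\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-generic}]
Keep the same $\pi$, and call its components $T_1,\ldots,T_M$. By Lemma~\ref{lem-quotient}(4), the polynomial $\prod_i(X-x_i)$ lies in $k[T][X]$ and has a circuit of size $n^{O(m^2)}$. Since $k(T)=k(Y\times V)^H$ and $H$ acts faithfully on the $x_i$, its Galois group is $H$.

Let $J'/J$ be a Galois extension with group $H$, where $J\supseteq k$ is infinite. By Galois descent, the tuples $x\in(J')^n$ with $g(x_i)=x_{gi}$ for all $g\in H$ form a $J$-vector space that spans $(J')^n$ over $J'$. They are therefore Zariski dense, so one of them has distinct entries and all $x_B\neq0$. Then $\pi(\mathbf y(x),x)\in J^M$ is the required specialisation.
\end{proof}

\section{The case of an arbitrary Galois group}\label{sec-galois}

We return to the notation of the introduction. Let $\alpha_1,\ldots,\alpha_n$ be the roots of $f$, let $N=O_p(G)$, and let $E=L^N$. We first construct $E$, then find $N$, and finally lift the automorphisms of $E$ to $G$. The field $L$ is never constructed, unless it equals $E$. All running times are relative to the oracle in Theorem~\ref{thm-galois}.

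\subsection{Constructing the fixed field of $O_p(G)$}

We use the following known algorithms for function fields.
\begin{enumerate}
\item Linear algebra, finding primitive elements, and factoring separable polynomials take polynomial time. Factoring reduces by norms to the bivariate case over finite fields \cite{lenstra-factoring}.
\item The splitting field of a separable polynomial, with all its automorphisms, can be found in time polynomial in the input length and the degree of that field. This is Landau's algorithm \cite{landau}: one adjoins roots one at a time using (1), keeping a linear combination of them as primitive element.
\item Given a finite separable extension $J/K$, one can find in polynomial time a list of at most $[J:K]$ intermediate fields, the \emph{principal subfields}, such that every intermediate field is an intersection of members of the list \cite{subfields}.
\end{enumerate}

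\begin{lemma}\label{lem-E}
The field $E$ and the group $\Gal(E/K)$ can be computed in time $(\mu\ell)^{O(1)}$.
\end{lemma}

\begin{proof}
By factoring twice, construct the field $J=K(\alpha_i,\alpha_j)$ for one pair $(i,j)$ in each $G$-orbit on $\Omega^2$. Starting from $J$, repeatedly pass to a proper subfield over $K$ of $p$-power index, until there is none. Call the result $J^\circ$. If the current field has such a subfield, then its intersection with some principal subfield of $J$ is one. So this takes polynomial time, and $[J:J^\circ]$ is a power of $p$. We claim that $E$ is the normal closure $E'$ of the compositum of the fields $J^\circ$. The lemma then follows from (2).

The degree $[J^\circ:J^\circ\cap E]$ is the index of a subgroup of $N$, so it is a power of $p$. By construction it must be $1$. Hence $E'\subseteq E$.

Conversely, let $N'=\Gal(L/E')$, which is normal in $G$. Let $U\leq U^\circ$ be the subgroups fixing $J$ and $J^\circ$. Since $N'\leq U^\circ$, the $N'$-orbit of $(i,j)$ has size $[N'U:U]$, which divides $[U^\circ:U]$. By normality, the same holds for every pair in the $G$-orbit of $(i,j)$. So all the orbits of $N'$ on $\Omega^2$ have $p$-power size, and $N'$ is a $p$-group by Lemma~\ref{lem-tree}. Therefore $N'\leq N$, and $E\subseteq E'$.
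\end{proof}

If $p>n$, then $E=L$, and Theorem~\ref{thm-galois} follows. From now on, assume that $p\leq n$.

\subsection{Working with power series}

Let $d=[E:\F_q(t)]$, and write $E=\F_q(t)(z)$ with $z$ integral over $\F_q[t]$. Let $k/\F_q$ be an extension of prime degree greater than $nd$. This degree does not divide $[L:\F_q(t)]$, so extending the constants of $K$, $E$ and $L$ to $k$ changes none of the groups. We make this extension and keep the same notation. We shall need $\#k$ to exceed certain bounds of the form $(\mu\ell)^{O(1)}$, and a prime of polynomial size achieves this.

Choose $t_0\in k$ such that $\disc(z)$ does not vanish at $t_0$, and such that $f$ has integral coefficients and unit discriminant at all places of $K$ above $t_0$. Only $(\mu\ell)^{O(1)}$ values are excluded. The place $t_0$ is unramified in $L$. Elements of $N$ have order at most $n$, so a place of $L$ above $t_0$ has a residue field $k'$ with $[k':k]\leq nd$. Factoring over finite fields and Hensel lifting give an embedding
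$$
L\hookrightarrow k'((s)),\qquad s=t-t_0,
$$
in the sense that we can expand $z$ and the $\alpha_i$ in $k'[[s]]$ to any precision, at polynomial cost. The residues $\alpha_i(0)$ are distinct, and they are our labels for the roots.

For $\beta$ in a finite extension $J$ of $k(t)$, let $\hgt(\beta)$ be the degree over $k$ of its pole divisor, divided by $[J:k(t)]$. This height is independent of $J$ and invariant under conjugation. It is subadditive on sums and products, and $\hgt(1/\beta)=\hgt(\beta)$. If $\Phi$ is a polynomial over $k$, then
\begin{equation}\label{eq-height}
\hgt(\Phi(\beta_1,\ldots,\beta_M))\leq\deg\Phi\cdot\sum_i\hgt(\beta_i).
\end{equation}
The coordinates of $\beta\in E$ in the basis $1,z,\ldots,z^{d-1}$ are the traces of $\beta$ against the dual basis. Their degrees are therefore polynomial in $\hgt(\beta)$, $\mu$ and $\ell$.

\begin{lemma}\label{lem-linear-algebra}
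Let $T\geq1$. The following tasks can be performed in time $(T\mu\ell)^{O(1)}$:
\begin{enumerate}
\item Recover an element $\beta\in E\cap k'[[s]]$ of height at most $T$ from the first $(T\mu\ell)^{O(1)}$ terms of its expansion.
\item Given $\beta_1,\ldots,\beta_r\in E$ of height at most $T$, where $r\leq n$, find the space of $c\in\F_p^r$ such that $\sum_jc_j\beta_j\in\wp(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), there is a nontrivial relation $A\beta=\sum_{i<d}A_iz^i$, where $A,A_i\in k[t]$ satisfy a polynomial degree bound. For any polynomials within that bound, the element $A\beta-\sum_iA_iz^i$ has height at most some $T'=(T\mu\ell)^{O(1)}$. If it is nonzero, it vanishes to order at most $dT'$ at $s=0$. So any nonzero solution of the relation modulo $s^{dT'+1}$ is an exact solution, and it has $A\neq0$. We find one by linear algebra over $k$.

For (2), choose a nonzero $A\in k[t]$ of polynomial degree such that every $A\beta_j$ is integral over $k[t]$. If $\wp(\zeta)=\sum_jc_j\beta_j$ with $\zeta\in E$, then the pole divisor of $\zeta$ is at most that of the right-hand side. So $A\zeta$ is integral over $k[t]$, and $\hgt(\zeta)\leq rT$. It follows that
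$$
A\cdot\disc(z)\cdot\zeta=\sum_{i<d}A_iz^i
$$
for some $A_i\in k[t]$ of polynomially bounded degree. The equation $\wp(\zeta)=\sum_jc_j\beta_j$ is then an $\F_p$-linear system of polynomial size in $c$ and the coefficients of the $A_i$.
\end{proof}

Factor $f$ over $E$, and then over $E[X]/(f_1)$ for each irreducible factor $f_1$. Substituting the expansions of the roots and reducing modulo $s$ shows which pairs of roots belong to which factors. This gives the orbits of $N$ on $\Omega^2$. By Lemma~\ref{lem-tree}, we obtain a $p$-tree with $N\leq W$, which we now fix.

\begin{lemma}\label{lem-lambda}
In time $(\mu\ell)^{O(1)}$, one can find $\lambda\in k$ such that the elements $x_i=(\lambda-\alpha_i)^{-1}$ lie in $k'[[s]]$, and $\gamma(x_B)$ is a unit of $k'[[s]]$ for every $\gamma\in G$ and every block $B$ of the tree.
\end{lemma}

\begin{proof}
The first condition excludes at most $n$ values. The tree has at most $2n$ blocks, and $N$ permutes them, so there are at most $2n\mu$ sets of the form $\gamma B$. For each of these, $\sum_{i\in\gamma B}(\lambda-\alpha_i(0))^{-1}$ is a nonzero rational function of $\lambda$ with fewer than $n$ zeros in $k$. So at most $n+2n^2\mu$ values of $\lambda$ fail.

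To test a value that satisfies the first condition, note that $\delta=\prod_Bx_B$ lies in $E$ and has polynomially bounded height. Recover it by Lemma~\ref{lem-linear-algebra}(1). The second condition holds if and only if $\rho(\delta)$ is a unit for every $\rho\in\Gal(E/K)$.
\end{proof}

Fix such a tuple $x=(x_1,\ldots,x_n)$. The coordinates of $x$ and $\mathbf y(x)$ have height $\ell^{O(1)}$, and all their $G$-conjugates lie in $k'[[s]]$. For $\gamma\in G$ we have $\gamma(x)=\gamma^{-1}\cdot x$. Since $\mathbf y$ is $W$-equivariant, it follows that
\begin{equation}\label{eq-galois-action}
\gamma(\mathbf y(x))=\gamma^{-1}\cdot\mathbf y(x)\quad\text{for all $\gamma\in N$}.
\end{equation}

\subsection{Finding the permutations}

The next lemma is Stauduhar's descent \cite{stauduhar}, run with the invariants of Corollary~\ref{cor-character}.

\begin{lemma}\label{lem-N}
Generators of $N$ can be computed in time $n^{O(m^2)}(\mu\ell)^{O(1)}$.
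\end{lemma}

\begin{proof}
We maintain generators of a group $H$ with $N\leq H\leq W$, starting with $H=W$. Compute a basis $\chi_1,\ldots,\chi_r$ of $\Hom(H,\F_p)$, so that $r\leq n$. Set
$$
\zeta_j=F_{\chi_j}(\mathbf y(x))\in L,\qquad\beta_j=\wp(\zeta_j).
$$
By \eqref{eq-galois-action}, we have $\gamma(\zeta_j)=\zeta_j-\chi_j(\gamma)$ for $\gamma\in N$. Hence $\beta_j\in E$, and by \eqref{eq-height} its height is at most $n^{O(m)}\ell^{O(1)}$. We evaluate the circuit for $F_{\chi_j}$ on truncated power series, and recover $\beta_j$ by Lemma~\ref{lem-linear-algebra}(1).

For $c\in\F_p^r$, we have
$$
\sum_jc_j\chi_j\text{ vanishes on $N$}
\iff\sum_jc_j\zeta_j\in E
\iff\sum_jc_j\beta_j\in\wp(E).
$$
Lemma~\ref{lem-linear-algebra}(2) finds all such $c$. If there is a nonzero one, replace $H$ by the kernel of $\sum_jc_j\chi_j$ and repeat. Otherwise $N=H$, because every proper subgroup of a $p$-group lies in a normal subgroup of index $p$. Since $\#W<p^n$, there are at most $n$ rounds.
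\end{proof}

\begin{lemma}\label{lem-lift}
Given $N$ and $\rho\in\Gal(E/K)$, one can compute a permutation in $G$ that induces $\rho$, in time $n^{O(m^2)}(\mu\ell)^{O(1)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-quotient} to the permutation action of $N$ on $V=\A^n$, and let
$$
P=(\mathbf y(x),x),\qquad\beta=\pi(P).
$$
By \eqref{eq-galois-action}, the coordinates of $\beta$ lie in $E$. We recover them by \eqref{eq-height} and Lemma~\ref{lem-linear-algebra}(1), and then compute $\rho(\beta)$.

Let $\gamma\in G$ be any lift of $\rho$, so that $\rho(\beta)=\pi(\gamma(P))$. The point $\gamma(P)$ has coordinates in $k'[[s]]$, so we may reduce this equation modulo $s$. Since $\pi$ is the quotient map for the finite group $N$, its geometric fibres are $N$-orbits. The fibre over $\rho(\beta)(0)$ is therefore the orbit of $\gamma(P)(0)$, and all its points are defined over $k'$.

We find a point of this fibre by undoing the $m$ stages of $\pi$. At each stage, we solve at most $n$ equations of the form $\wp(y_j)=a_j$ and apply the circuit for the inverse automorphism. The stages are surjective on geometric points, so every choice of roots extends to a point of the fibre. In particular, all these roots lie in $k'$, and we find them by linear algebra over $\F_p$.

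The $V$-component of the resulting point is $(x_{\gamma'i}(0))_{i\in\Omega}$ for some $\gamma'\in\gamma N$. The residues $x_i(0)$ are distinct, so we can read off the permutation $\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-galois}]
Compute $E$ by Lemma~\ref{lem-E}, which also determines $\mu$. Compute generators of $N$ by Lemma~\ref{lem-N}, and a lift of each of the $\mu$ elements of $\Gal(E/K)$ by Lemma~\ref{lem-lift}. Together these permutations generate $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-towers}]
Here $\mu=1$. Apply Theorem~\ref{thm-galois} with deterministic factoring over finite fields, and compute $[L:K]=\#G$ from the generators.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-prime-to-p}]
Zenkov \cite{zenkov} proved that, in every finite group $G$, the subgroup $O_p(G)$ is the intersection of three Sylow $p$-subgroups. Each of these has index $\mu'$, so $\mu\leq(\mu')^3$. Now apply Theorem~\ref{thm-galois} with Las Vegas factoring.
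\end{proof}

\end{document}
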